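\documentclass{amsart}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\def\1{\mathbf{1}}

\begin{document}

\title[Short proofs of two tomography bounds]{Short proofs of two tomography bounds for the Fourier extension operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bennett and Nakamura obtained sharp mixed-norm bounds, with logarithmic growth in $R$, for the integrals of $|\widehat{gd\sigma}|^2$ over hyperplane sections of a ball of radius $R$. We give a short self-contained proof, in every dimension and for the full range of exponents. In place of the theory of rotational curvature we use one consequence of Plancherel's theorem: if $x$ and $y$ range over sets of finite measure in $\mathbb{R}^n$, $n\geq 3$, then $x\cdot y$ has a bounded density. We also give a direct proof of their planar inequality of Mizohata--Takeuchi type.
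\end{abstract}

\maketitle

\section{Introduction and statements of results}

The aim of this note is to give elementary proofs of the two principal estimates of Bennett and Nakamura \cite{BN}. After fixing notation we state their Radon transform bound, which is our main concern (Section \ref{sub:radon}), and then their variant of the Mizohata--Takeuchi inequality in the plane (Section \ref{sub:xray}). The two proofs are independent of each other and use no result from \cite{BN}. The most advanced tools involved are the theorems of Plancherel, Riesz--Thorin and Hausdorff--Young.

\subsection{Background and notation}
Let $n\geq 2$ and let $d\sigma$ be surface measure on $\mathbb{S}^{n-1}$. We normalise the Fourier transform by $\widehat{f}(z)=\int e^{ix\cdot z}f(x)\,dx$, so that the \emph{Fourier extension} of $g\in L^1(\mathbb{S}^{n-1})$ is
$$
\widehat{gd\sigma}(x)=\int_{\mathbb{S}^{n-1}}e^{ix\cdot\xi}g(\xi)\,d\sigma(\xi).
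$$
The tomographic point of view, which goes back to Planchon and Vega \cite{PV}, studies $|\widehat{gd\sigma}|^2$ through its \emph{Radon} and \emph{X-ray transforms}. For $\omega\in\mathbb{S}^{n-1}$, $t\in\mathbb{R}$ and $v\in\langle\omega\rangle^\perp$ these are given by
$$
\mathcal{R}f(\omega,t)=\int_{\langle\omega\rangle^\perp}f(v+t\omega)\,dv,\qquad Xf(\omega,v)=\int_{\mathbb{R}}f(v+t\omega)\,dt.
$$
Throughout, $B_R$ is the ball of radius $R\geq 2$ about the origin. Implicit constants depend only on the dimension, the exponents and the cutoff $\gamma$ introduced below.

\subsection{Radon transform bounds}\label{sub:radon}
The following is Theorem 1.2 of \cite{BN}, where the optimality of the exponents and of the logarithm is also discussed.

\begin{theorem}[Bennett--Nakamura]\label{t:radon}
Suppose that $1\leq p,q\leq\infty$ satisfy
\begin{equation}\label{e:range}
p\geq 2,\qquad \frac{n-2}{2}+\frac{1}{2q}\geq\frac{n-1}{p},\qquad \frac{n-1}{q}\geq\frac{2}{p}.
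\end{equation}
Then
$$
\big\|\mathcal{R}(\1_{B_R}|\widehat{gd\sigma}|^2)\big\|_{L^q_\omega L^\infty_t}\lesssim \log R\,\|g\|_{L^p(\mathbb{S}^{n-1})}^2.
$$
\end{theorem}

As in \cite{BN}, we pass through the positive operator
$$
T_\delta f(\omega)=\int_{\mathbb{S}^{n-1}}\frac{f(\xi)}{|\xi\cdot\omega|+\delta}\,d\sigma(\xi).
$$
Bennett and Nakamura first dominate the Radon transform by $T_{1/R}(|g|^2)$ with a mollification argument. For the endpoint bound $L^{n/(n-1)}\to L^n$ they write $T_\delta$ as a superposition of averages over the spheres $\{\xi\cdot\omega=t\}$, pass to charts, verify a rotational curvature condition uniformly for small $t$, and invoke the $L^p$-improving theorem for Radon-like transforms.

Both steps can be shortened. Since only $\log(1/\delta)$ matters, we may take $\delta=R^{1-n}$. The band $\{|\xi\cdot\omega|\leq\delta\}$ is then thin enough to be estimated trivially, and nothing needs to be mollified. For the endpoint we represent two functions on the sphere by two \emph{sets} in $\mathbb{R}^n$, letting the radial variable record their size. An estimate for indicator functions, which follows from Plancherel's theorem in a few lines, then gives the strong-type bound on the sphere.

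\subsection{X-ray transform bounds and weighted inequalities}\label{sub:xray}
Now let $n=2$. Fix a Schwartz function $\gamma$ whose Fourier transform has compact support, and put $\gamma_R(x)=\gamma(x/R)$; the cutoffs used in \cite{BN} are of this form. By the Fourier slice formula, the Fourier transform in $v$ of $(-\Delta_v)^{a/2}Xf(\omega,v)$ is
\begin{equation}\label{e:slice}
s\mapsto |s|^{a}\widehat{f}(s\omega^\perp).
\end{equation}
By a weight we mean a nonnegative function $w\in L^1(\mathbb{R}^2)+L^2(\mathbb{R}^2)$, and we interpret $(-\Delta_v)^{a/2}Xw$ through \eqref{e:slice}. The next result is Theorem 1.7 of \cite{BN}, where it is stated with $R^\varepsilon$ in place of $\log R$ when $q<2$.

\begin{theorem}[Bennett--Nakamura]\label{t:xray}
Let $n=2$ and $1\leq q\leq 2$. Then
\begin{equation}\label{e:xray}
\big\|(-\Delta_v)^{\frac{1}{2q'}}X(\gamma_R|\widehat{gd\sigma}|^2)\big\|_{L^1_\omega L^{q'}_v}\lesssim\log R\,\|g\|_{L^2(\mathbb{S}^1)}^2,
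\end{equation}
and for every weight $w$,
\begin{equation}\label{e:weighted}
\int_{B_R}|\widehat{gd\sigma}|^2w\lesssim\log R\,\big\|(-\Delta_v)^{\frac{1}{2q}}Xw\big\|_{L^\infty_\omega L^q_v}\|g\|_{L^2(\mathbb{S}^1)}^2.
\end{equation}
\end{theorem}

The argument in \cite{BN} mollifies $g$, estimates a fivefold convolution pointwise, and then proves an $L^1\times L^1\to L^{1/2}$ bound for a bilinear version of $T_\delta$. We decompose $|\widehat{gd\sigma}|^2$ itself. For each piece we need only the location of its Fourier support and the size of one norm.

\subsection*{Contextual remarks}
The operator $T_\delta$, the reduction to a single endpoint and the use of Plancherel's theorem on hyperplanes are taken from \cite{BN}; see \cite{BNS} for the last of these on general submanifolds. Our shortcuts bypass some results of \cite{BN} that have independent interest, such as the uniform bounds for uncentred spherical averages and the two-weight inequality of Stein type, and we do not reprove those.

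The endpoint bound for $T_\delta$ is a relative of the estimates of Oberlin and Stein \cite{OS} and Christ \cite{Christ} for the Radon and Funk transforms. Viewing a function on the sphere as a power of the radial function of a set is standard in convex geometry. Lutwak \cite{Lutwak} noticed the resulting link between such estimates and Busemann's intersection inequality; see Rubin \cite{Rubin}. Closest to our endpoint bound is a theorem of Yaskin \cite{Yaskin} on the kernels $|\xi\cdot\omega|^{-a}$, from which it could also be deduced, and which is proved with spherical harmonics and analytic interpolation. The computation in Lemma \ref{l:dot} is familiar from work on dot-product sets, for example that of Hart and Iosevich \cite{HI} over finite fields. We have not seen these two devices combined before.

The proof of Theorem \ref{t:xray} uses a Whitney decomposition in the manner of \cite{TVV}, and the change of variables behind the planar restriction theorem \cite{Feff, Z}. Applying the Cauchy--Schwarz inequality one arc at a time is an idea of Kenig and Stein \cite{KS}, also used in \cite{BN}. Bennett, Guti\'errez, Nakamura and Oliveira \cite{BGNO} have since used Wigner transforms to prove global inequalities resembling \eqref{e:weighted} with $q=2$ for general strictly convex hypersurfaces. In the plane these concern Sobolev exponents strictly below the value $\frac12$ appearing here. The Mizohata--Takeuchi inequality itself, which is \eqref{e:weighted} with $q=\infty$ and no logarithm, was disproved by Cairo \cite{Cairo}.

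\subsubsection*{Organisation}
Theorem \ref{t:radon} is proved in Section \ref{s:radon}, and Theorem \ref{t:xray} in Section \ref{s:xray}.

\section{Proof of Theorem \ref{t:radon}}\label{s:radon}

The theorem follows from the next two statements on taking $f=|g|^2$.

\begin{lemma}\label{l:pointwise}
If $\delta=R^{1-n}$, then $\mathcal{R}(\1_{B_R}|\widehat{gd\sigma}|^2)(\omega,t)\lesssim T_\delta(|g|^2)(\omega)$ for all $\omega$ and $t$.
\end{lemma}

\begin{proposition}\label{p:T}
If $0<\delta\leq\frac12$ and \eqref{e:range} holds, then $\|T_\delta f\|_{q}\lesssim\log(1/\delta)\|f\|_{p/2}$.
\end{proposition}

\begin{proof}[Proof of Lemma \ref{l:pointwise}]
Rotate so that $\omega=e_n$, and let $g_+$, $g_-$ and $g_0$ be the restrictions of $g$ to $\{\xi_n>\delta\}$, $\{\xi_n<-\delta\}$ and $\{|\xi_n|\leq\delta\}$. Each of the two caps is a graph over $\xi'=(\xi_1,\dots,\xi_{n-1})$, with $d\sigma=d\xi'/|\xi_n|$. Thus $\widehat{g_\pm d\sigma}(\cdot,t)$ is the Fourier transform of $\xi'\mapsto e^{it\xi_n}g_\pm(\xi)/|\xi_n|$, and Plancherel's theorem gives
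$$
\int_{\mathbb{R}^{n-1}}|\widehat{g_\pm d\sigma}(x',t)|^2\,dx'=(2\pi)^{n-1}\int_{\mathbb{S}^{n-1}}\frac{|g_\pm(\xi)|^2}{|\xi_n|}\,d\sigma(\xi)\lesssim T_\delta(|g|^2)(e_n).
$$
The remaining band has measure $O(\delta)$, so $|\widehat{g_0d\sigma}|^2\lesssim\delta\|g\|_2^2$ everywhere by the Cauchy--Schwarz inequality. A hyperplane section of $B_R$ has measure $O(R^{n-1})=O(1/\delta)$. Hence $g_0$ contributes $O(\|g\|_2^2)$, which suffices because $\|g\|_2^2\leq 2T_\delta(|g|^2)(e_n)$.
\end{proof}

Proposition \ref{p:T} rests on the following fact about dot products.

\begin{lemma}\label{l:dot}
Let $n\geq 3$ and let $K,L\subset\mathbb{R}^n$ have finite measure. Then for every Borel function $k:\mathbb{R}\to[0,\infty)$,
$$
\int_L\int_K k(x\cdot y)\,dx\,dy\lesssim(|K||L|)^{1-\frac1n}\int_{\mathbb{R}}k.
$$
\end{lemma}

\begin{proof}
We may assume that $m=|K||L|>0$. Let $\mu$ be the image of Lebesgue measure on $K\times L$ under $(x,y)\mapsto x\cdot y$. Clearly $|\widehat{\mu}|\leq m$, while by the Cauchy--Schwarz inequality and Plancherel's theorem,
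$$
|\widehat{\mu}(\tau)|=\Big|\int_L\widehat{\1_K}(\tau y)\,dy\Big|\leq|L|^{\frac12}|\tau|^{-\frac n2}\|\widehat{\1_K}\|_2\lesssim m^{\frac12}|\tau|^{-\frac n2}.
$$
Use the first bound for $|\tau|\leq m^{-1/n}$ and the second elsewhere. As $n/2>1$, this gives $\|\widehat{\mu}\|_{L^1(\mathbb{R})}\lesssim m^{1-1/n}$. By Fourier inversion $\mu$ has a density that is $O(m^{1-1/n})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:T}]
In the coordinates $(a,b)=(2/p,1/q)$, the range \eqref{e:range} is the part of $[0,1]^2$ where $a\leq(n-1)b$ and $1-b\leq(n-1)(1-a)$. This is the convex hull of
$$
(0,0),\quad(0,1),\quad(1,1)\quad\text{and}\quad\big(\tfrac{n-1}{n},\tfrac1n\big).
$$
At the first three points the estimate is immediate from the symmetry of the kernel and the bound
\begin{equation}\label{e:log}
\int_{\mathbb{S}^{n-1}}\frac{d\sigma(\xi)}{|\xi\cdot\omega|+\delta}\lesssim\log(1/\delta).
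\end{equation}
The fourth point is redundant when $n=2$. By the Riesz--Thorin theorem and duality it therefore remains to show, for $n\geq3$, that
\begin{equation}\label{e:dual}
\int_{\mathbb{S}^{n-1}}(T_\delta f)\,h\,d\sigma\lesssim\log(1/\delta)
\end{equation}
whenever $f,h\geq0$ have norm one in $L^{n/(n-1)}(\mathbb{S}^{n-1})$.

Using polar coordinates $x=r\xi$ and $y=s\omega$, define
$$
K=\{r\xi:1\leq r^{n-1}\leq 1+f(\xi)\},\qquad L=\{s\omega:1\leq s^{n-1}\leq 1+h(\omega)\}.
$$
Then $|K|\leq\frac1n\int(1+f)^{n/(n-1)}d\sigma\lesssim1$ and
$$
\int_0^\infty\1_K(r\xi)\,r^{n-2}\,dr=\frac{f(\xi)}{n-1},
$$
and likewise for $L$ and $h$. On $K\times L$ we have $rs\geq1$, and so $|x\cdot y|+\delta\leq rs(|\xi\cdot\omega|+\delta)$. Integrating in $r$ and $s$ first, we find that
$$
\int_L\int_K\frac{dx\,dy}{|x\cdot y|+\delta}\geq\frac{1}{(n-1)^2}\int_{\mathbb{S}^{n-1}}\int_{\mathbb{S}^{n-1}}\frac{f(\xi)h(\omega)}{|\xi\cdot\omega|+\delta}\,d\sigma(\xi)\,d\sigma(\omega).
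$$
On the left, the region $|x\cdot y|>1$ contributes at most $|K||L|\lesssim1$. The rest is $O(\log(1/\delta))$ by Lemma \ref{l:dot} with $k(u)=\1_{[-1,1]}(u)/(|u|+\delta)$. This proves \eqref{e:dual}, and with it Theorem \ref{t:radon}.
\end{proof}

\begin{remark}
For continuous $f$, the quotient $T_\delta f/(2\log(1/\delta))$ converges uniformly to the Funk transform of $f$ as $\delta\to0$. The $L^{n/(n-1)}\to L^n$ bound for that transform \cite{Christ} is thus a by-product of the argument.
\end{remark}

\section{Proof of Theorem \ref{t:xray}}\label{s:xray}

For Schwartz functions $F$ on $\mathbb{R}^2$ consider the rotation-invariant norm
$$
N(F)=\int_{\mathbb{S}^1}\Big(\int_{\mathbb{R}}|s\widehat{F}(s\omega)|^q\,\frac{ds}{|s|}\Big)^{\frac1q}d\sigma(\omega).
$$
It is enough to prove that
\begin{equation}\label{e:N}
N(F)\lesssim\log R\,\|g\|_2^2,\qquad\text{where } F=\gamma_R|\widehat{gd\sigma}|^2.
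\end{equation}
Indeed, the left-hand side of \eqref{e:xray} is $O(N(F))$ by \eqref{e:slice} and the Hausdorff--Young inequality. Moreover, Parseval's formula in polar coordinates, followed by the inequalities of H\"older and Hausdorff--Young, gives
$$
\Big|\int_{\mathbb{R}^2}Fw\Big|\lesssim N(F)\,\big\||s|^{\frac1q}\widehat{w}(s\omega)\big\|_{L^\infty_\omega L^{q'}_s}\lesssim N(F)\,\big\|(-\Delta_v)^{\frac{1}{2q}}Xw\big\|_{L^\infty_\omega L^q_v}.
$$
Choosing $\gamma\geq\1_{B_1}$ then yields \eqref{e:weighted}. In proving \eqref{e:N} we may suppose that $R$ is large, since otherwise $\widehat{F}$ is $O(\|g\|_2^2)$ and is supported in a fixed ball.

\subsection{The decomposition}
Let $\lambda$ run over $1,\frac12,\frac14,\dots,\lambda_0$, where $\lambda_0\sim R^{-1/2}$. For each $\lambda$, partition $\mathbb{S}^1$ into $1/\lambda$ equal arcs $I$, with centres $c_I$. Set
$$
Q=Q(\lambda,I)=\{(\xi,\eta)\in I\times\mathbb{S}^1:\lambda/2<|\xi\wedge\eta|\leq\lambda\},
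$$
where $\xi\wedge\eta=\xi_1\eta_2-\xi_2\eta_1$, and where the lower bound is omitted if $\lambda=\lambda_0$. These sets partition $\mathbb{S}^1\times\mathbb{S}^1$, so $F=\sum_QF_Q$ with
$$
F_Q(x)=\gamma_R(x)\iint_Qe^{ix\cdot(\xi-\eta)}g(\xi)\overline{g(\eta)}\,d\sigma(\xi)\,d\sigma(\eta).
$$
If $(\xi,\eta)\in Q$ then $|\xi-c_I|\leq\pi\lambda$, so both points lie in $I^*=\{\zeta\in\mathbb{S}^1:|\zeta\wedge c_I|\leq5\lambda\}$. Write $m_Q=\int_{I^*}|g|^2d\sigma$. There are $O(\log R)$ scales $\lambda$, and at each of them the sets $I^*$ have bounded overlap. Hence \eqref{e:N} follows from the triangle inequality and the next lemma.

\begin{lemma}\label{l:piece}
We have $N(F_Q)\lesssim m_Q$ if $\lambda>\lambda_0$, and $N(F_Q)\lesssim m_Q\log R$ if $\lambda=\lambda_0$.
\end{lemma}

\subsection{Proof of Lemma \ref{l:piece}}
Rotate so that $c_I=e_1$. We first locate the support of
\begin{equation}\label{e:FT}
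\widehat{F_Q}(z)=R^2\iint_Q\widehat{\gamma}(R(z+\xi-\eta))\,g(\xi)\overline{g(\eta)}\,d\sigma(\xi)\,d\sigma(\eta).
\end{equation}
Every $\zeta\in I^*$ has $|\zeta_2|\lesssim\lambda$ and $1-|\zeta_1|\leq\zeta_2^2\lesssim\lambda^2$. Since $1/R\lesssim\lambda^2$, a point $z=s\omega$ of the support satisfies $|z_2|\lesssim\lambda$ and $\operatorname{dist}(|z_1|,\{0,2\})\lesssim\lambda^2$. According as $|z_1|\leq1$ or $|z_1|>1$, we conclude that
\begin{equation}\label{e:near}
|s|\lesssim\frac{\lambda^2}{|\omega_1|+\lambda}
\end{equation}
or
\begin{equation}\label{e:far}
|s|>1,\qquad\big||s|-2\big|\lesssim\lambda^2,\qquad|\omega_2|\lesssim\lambda.
\end{equation}

Suppose that $\lambda>\lambda_0$. On $Q$ we have $|\xi-\eta|\geq|\xi\wedge\eta|>\lambda/2$, and as $R$ is large, $|s|\geq\lambda/4$ on the support. Thus \eqref{e:near} forces $|s|\sim\lambda$ and $|\omega_1|\lesssim\lambda$, while \eqref{e:far} forces $|s|\sim1$ and $|\omega_2|\lesssim\lambda$. So $s$ is confined to a set of measure $O(1)$ with respect to $ds/|s|$, and $\omega$ to a set of measure $O(\lambda)$. As $q\leq2$, H\"older's inequality in each variable gives
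$$
N(F_Q)\lesssim\lambda^{\frac12}\Big(\int_{\mathbb{S}^1}\int_{\mathbb{R}}|\widehat{F_Q}(s\omega)|^2|s|\,ds\,d\sigma(\omega)\Big)^{\frac12}\sim\lambda^{\frac12}\|F_Q\|_2.
$$
The map $(\xi,\eta)\mapsto\xi-\eta$ has Jacobian $|\xi\wedge\eta|$, and it is at most two-to-one on $Q$ because distinct circles meet in at most two points. We discard the bounded factor $\gamma_R$, make this change of variables and apply Plancherel's theorem to get
$$
\|F_Q\|_2^2\lesssim\iint_Q\frac{|g(\xi)|^2|g(\eta)|^2}{|\xi\wedge\eta|}\,d\sigma(\xi)\,d\sigma(\eta)\lesssim\lambda^{-1}m_Q^2.
$$
Hence $N(F_Q)\lesssim m_Q$.

Finally, suppose that $\lambda=\lambda_0$. A disc of radius $O(1/R)$ meets $\mathbb{S}^1$ in a set of length $O(1/R)$. Inserting $|g(\xi)g(\eta)|\leq|g(\xi)|^2+|g(\eta)|^2$ in \eqref{e:FT} therefore gives
$$
\|\widehat{F_Q}\|_\infty\lesssim R\,m_Q\sim\lambda^{-2}m_Q.
$$
Integrating this bound over the regions \eqref{e:near} and \eqref{e:far}, we obtain
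$$
N(F_Q)\lesssim\lambda^{-2}m_Q\Big(\int_{\mathbb{S}^1}\frac{\lambda^2\,d\sigma(\omega)}{|\omega_1|+\lambda}+\lambda^{1+\frac2q}\Big)\lesssim m_Q\log R,
$$
by \eqref{e:log} and the hypothesis $q\leq2$. This proves the lemma, and with it Theorem \ref{t:xray}. \qed

\end{document}
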